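\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hH}{\mathcal H}
\newcommand{\osigma}{\overline{\sigma}}
\newcommand{\otau}{\overline{\tau}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Heights of integral generators]
{A short proof of a height bound for integral generators of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field, $H$ the absolute Weil height, and $c_K$ the field constant that appears in Minkowski's theorem.
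Akhtari, Vaaler and Widmer proved that if an integer $\mu$ of $K$ is not totally real, then $K$ has an integral generator of
height at most $H(\mu)\,c_K$. We prove this in two short paragraphs, with one application of Minkowski's theorem and no
division into cases. The same argument recovers their structure theorem for fields without a small integral generator,
and the bound of Vaaler and Widmer for fields with a real embedding. It also shows that $\mu$ need not be an integer.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a number field of degree $d$, with ring of integers $O_K$, discriminant $\Delta_K$, and $s$ pairs of non-real
embeddings. We measure its elements by the absolute multiplicative Weil height $H$, recalled in \eqref{height}, and we put
\begin{equation*}
c_K = \biggl(\frac{2}{\pi}\biggr)^{s/d} |\Delta_K|^{1/2d}.
\end{equation*}

The subject goes back to a question of Ruppert \cite[Question 2]{Ruppert}, which in terms of $H$ reads as follows.

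\begin{question}[Ruppert]
For each $d$, is there a number $A(d)$ such that every field $K$ of degree $d$ has a generator over $\Q$ of height at most
$A(d)\,|\Delta_K|^{1/2d}$?
\end{question}

Ruppert settled the case $d = 2$. Bhargava and Vemulapalli \cite{BV} have recently shown that the answer is yes in every degree,
and Frei, Sofos and Widmer \cite{FSW} independently deduced this from a quasi-Riemann hypothesis. The generators found there need not
be integral. This note concerns integral generators, that is, the quantity
\begin{equation}\label{eta}
\eta_K = \min\bigl\{H(\alpha) : \alpha \in O_K,\ \Q(\alpha) = K\bigr\}.
\end{equation}
The following bound is due to Vaaler and Widmer \cite{VW}; see also \cite[Theorem 1.1]{AVW}.

\begin{theorem}\label{thmreal}
If $K$ has a real embedding, then $\eta_K \le c_K$.
\end{theorem}

This inequality can fail for totally complex fields. The main theorem of Akhtari, Vaaler and Widmer \cite[Theorem 1.2]{AVW}
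provides a substitute, and our purpose is to give a simpler proof of it.

\begin{theorem}\label{thmmain}
Let $\mu \in O_K$ have at least one non-real conjugate. Then $K = \Q(\alpha)$ for some $\alpha \in O_K$ with
$H(\alpha) \le H(\mu)\,c_K$. In other words,
\begin{equation}\label{main}
\eta_K \le H(\mu)\,c_K.
\end{equation}
\end{theorem}

Roots of unity have height $1$, which gives \cite[Corollary 1.1]{AVW}.

\begin{corollary}
If $K$ contains a root of unity other than $\pm 1$, then $\eta_K \le c_K$.
\end{corollary}

The only earlier proof of Theorem \ref{thmmain} that we know is the one in \cite{AVW}, which has three cases.
Fields with a real embedding are referred to Theorem \ref{thmreal}, and imaginary quadratic fields to the inequality $c_K \ge 1$.
For the other fields, an integer $\xi$ is constructed by Minkowski's theorem and a limiting argument, and the subfield $\Q(\xi)$ is
determined by means of completions and local degrees. Then either $\xi$ or $\mu\xi$ is shown to be a generator, with a height estimate for each.

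We construct no generator. Instead we attach to each embedding $\sigma$ a box whose size is set by the unknown minimum $\eta_K$.
The nonzero integers in the box are too small to generate $K$, and this forces all of them to be real at $\sigma$.
If \eqref{main} were false, Minkowski's theorem would express $\mu$ as a quotient of two of these integers, and $\mu$ would be real at
every $\sigma$. The three cases, the limiting argument, the local theory and the choice between two candidates all disappear.
Theorem \ref{thmreal} becomes a by-product rather than an input. So does the second result of Akhtari, Vaaler and Widmer
\cite[Theorem 1.3]{AVW}.

\begin{theorem}\label{thmgalois}
Let $F$ be the field of all totally real elements of $K$, and suppose that $\eta_K > \hH c_K$ for some $\hH \ge 1$.
Then $K$ has no real embedding, the extension $K/F$ is Galois, and $F$ contains all integers of $K$ of height at most $\hH$.
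\end{theorem}

Replacing the lattice $O_K$ by an ideal, we obtain an extension that we have not seen stated before.

\begin{theorem}\label{thmall}
The inequality \eqref{main} holds for every $\mu \in K$ with a non-real conjugate, integral or not. Hence in
Theorem {\rm\ref{thmgalois}} the field $F$ contains all elements of $K$ of height at most $\hH$.
\end{theorem}

Two ingredients of the proof are borrowed. Boxes that are long at a single archimedean place are classical: they occur in the
usual proof of Hermite's finiteness theorem (see \cite[Chapter III, \S 2]{Neukirch}), in the construction of Pisot numbers, and in
\cite{VW, AVW}. The device of dividing the sides of a box by $\max\{1, |\tau\mu|\}$, so as to control $\xi$ and $\mu\xi$ together and
exploit their non-real ratio, comes from \cite[Section 4]{AVW}. What we add is the extremal choice of the box. It reduces everything
needed about subfields and heights to Lemma \ref{lembox}, which holds for every field and every embedding.

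Section \ref{secexample} gives an example in which Theorem \ref{thmall} is nearly sharp; the proofs do not depend on it.
Section \ref{seclemma} contains the lemma. Theorems \ref{thmmain}, \ref{thmgalois} and \ref{thmall} are proved in
Sections \ref{secmain}, \ref{secgalois} and \ref{secall}.

\section{An example}\label{secexample}

We use a family of fields from \cite[Section 2]{Ruppert}. Let $m$ be a positive integer such that $4m^2 - 1$ is squarefree, and let
$K$ be the quadratic field with $\Delta_K = 1 - 4m^2$. Its integral generators are the numbers
$\alpha = \frac12\bigl(x + y\sqrt{\Delta_K}\bigr)$ with $x, y \in \Z$, $x \equiv y \pmod 2$ and $y \ne 0$. They satisfy
\begin{equation*}
H(\alpha)^2 = \tfrac14\bigl(x^2 + y^2 |\Delta_K|\bigr) \ge m^2,
\end{equation*}
with equality for $x = y = 1$. Thus $\eta_K = m$, and the best bound that Theorem \ref{thmmain} can give is $m\,c_K$, which has order $m^{3/2}$.

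In Theorem \ref{thmall} we may take for $\mu$ a root of $mX^2 + X + m$. Both roots are non-real and lie on the unit circle, so
$H(\mu)^2 = m$. Since $c_K^2 < 4m/\pi$, we get
\begin{equation*}
\eta_K \le H(\mu)\,c_K < \frac{2m}{\sqrt{\pi}} < 1.13\,\eta_K.
\end{equation*}

\section{A lemma}\label{seclemma}

The letters $\sigma$ and $\tau$ range over the set $\Hom(K, \C)$ of the $d$ embeddings of $K$, and $\otau$ is the complex conjugate
of $\tau$. For $\alpha \in K^{\times}$ the height is given by
\begin{equation}\label{height}
H(\alpha)^d = \prod_{\fp} [O_K : \fp]^{\max\{0,\, -\ord_{\fp}\alpha\}}\ \prod_{\tau} \max\{1, |\tau\alpha|\},
\end{equation}
where $\fp$ runs over the nonzero prime ideals of $O_K$, and $H(0) = 1$ (see \cite[Section 1.5]{BG}). For $\alpha \in O_K$ the first
product is $1$. Integers of $K$ of bounded height therefore have bounded conjugates and are finite in number, so the minimum in
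\eqref{eta} exists.

We quote Minkowski's theorem from \cite[Chapter I, Theorem 5.3]{Neukirch}. Only the case $\fa = O_K$ is used before Section \ref{secall}.

\begin{theorem}[Minkowski]\label{thmmink}
Let $\fa$ be a nonzero ideal of $O_K$, and let $b(\tau) = b(\otau)$ be positive real numbers with
\begin{equation*}
\prod_{\tau} b(\tau) > [O_K : \fa]\, c_K^d.
\end{equation*}
Then some nonzero $\xi \in \fa$ satisfies $|\tau\xi| < b(\tau)$ for every $\tau$.
\end{theorem}

Given an embedding $\sigma$, let $n \in \{1, 2\}$ be the number of elements of $\{\sigma, \osigma\}$, and put
\begin{equation*}
r_{\sigma}(\tau) = \begin{cases} \eta_K^{d/n} & \text{if $\tau \in \{\sigma, \osigma\}$},\\ 1 & \text{otherwise},\end{cases}
\qquad\text{so that}\qquad \prod_{\tau} r_{\sigma}(\tau) = \eta_K^d.
\end{equation*}
The nonzero integers in the box with these radii form the set
\begin{equation*}
B_{\sigma} = \bigl\{\alpha \in O_K : \text{$0 < |\tau\alpha| < r_{\sigma}(\tau)$ for every $\tau$}\bigr\}.
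\end{equation*}

\begin{lemma}\label{lembox}
Let $\alpha \in B_{\sigma}$. Then exactly one embedding $\tau \ne \sigma$ satisfies $\tau\alpha = \sigma\alpha$, and it is $\osigma$.
In particular, $\sigma\alpha$ is real.
\end{lemma}

\begin{proof}
We have $|\tau\alpha| < 1$ for $\tau \notin \{\sigma, \osigma\}$, while the norm of $\alpha$ is a nonzero rational integer.
Hence $|\sigma\alpha| \ge 1$, and
\begin{equation*}
H(\alpha)^d = |\sigma\alpha|^n < \eta_K^d.
\end{equation*}
By \eqref{eta}, $\Q(\alpha)$ is a proper subfield of $K$, so some embedding $\tau \ne \sigma$ agrees with $\sigma$ on $\Q(\alpha)$.
Every such $\tau$ has $|\tau\alpha| = |\sigma\alpha| \ge 1$, and therefore equals $\osigma$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secmain}

Choose $\sigma$ with $\sigma\mu \notin \R$, and suppose that $\eta_K > H(\mu)\,c_K$. The numbers
\begin{equation}\label{radii}
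b(\tau) = \frac{r_{\sigma}(\tau)}{\max\{1, |\tau\mu|\}}
\end{equation}
satisfy $b(\tau) = b(\otau)$, and their product is $\eta_K^d / H(\mu)^d > c_K^d$. Theorem \ref{thmmink} gives a nonzero
$\xi \in O_K$ with $|\tau\xi| < b(\tau)$ for every $\tau$. These inequalities say that both $\xi$ and $\mu\xi$ belong to $B_{\sigma}$.
By Lemma \ref{lembox} the quotient $\sigma\mu = \sigma(\mu\xi)/\sigma\xi$ is real, a contradiction. \qed

\section{Proof of Theorems \ref{thmreal} and \ref{thmgalois}}\label{secgalois}

Suppose that $\eta_K > \hH c_K$ with $\hH \ge 1$, and let $\sigma$ be any embedding. Theorem \ref{thmmink} with $b = r_{\sigma}$
provides an element $\alpha \in B_{\sigma}$, so $\osigma \ne \sigma$ by Lemma \ref{lembox}. Thus $K$ has no real embedding.
For $\hH = 1$ this is Theorem \ref{thmreal}.

The lemma also says that exactly two embeddings agree with $\sigma$ on $\Q(\alpha)$. Hence $K/\Q(\alpha)$ is quadratic, and its
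nontrivial automorphism $g_{\sigma}$ satisfies $\sigma g_{\sigma} = \osigma$. So $g_{\sigma}$ fixes $x \in K$ precisely when $\sigma x$ is
real, and $F$ is the fixed field of the finite group generated by all the $g_{\sigma}$. By Artin's theorem, a field is Galois over the
fixed field of any finite group of its automorphisms \cite[Chapter VI, Theorem 1.8]{Lang}. Therefore $K/F$ is Galois.

Finally, if $\mu \in O_K$ is not in $F$, then \eqref{main} gives $H(\mu) \ge \eta_K/c_K > \hH$. \qed

\section{Proof of Theorem \ref{thmall}}\label{secall}

Again choose $\sigma$ with $\sigma\mu \notin \R$, and suppose that $\eta_K > H(\mu)\,c_K$. Consider the ideal
\begin{equation*}
\fa = \{\xi \in O_K : \mu\xi \in O_K\} = \prod_{\fp} \fp^{\max\{0,\, -\ord_{\fp}\mu\}}.
\end{equation*}
Its index in $O_K$ is the first product in the formula \eqref{height} for $H(\mu)^d$. So the numbers \eqref{radii} now satisfy
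\begin{equation*}
\prod_{\tau} b(\tau) = [O_K : \fa]\,\frac{\eta_K^d}{H(\mu)^d} > [O_K : \fa]\,c_K^d.
\end{equation*}
Theorem \ref{thmmink} gives a nonzero $\xi \in \fa$ with $|\tau\xi| < b(\tau)$ for every $\tau$. Then $\xi$ and $\mu\xi$ are integers
and belong to $B_{\sigma}$, so $\sigma\mu$ is real by Lemma \ref{lembox}. This contradiction proves \eqref{main}.
Under the hypothesis of Theorem \ref{thmgalois}, it follows that $H(\mu) \ge \eta_K/c_K > \hH$ for every $\mu \in K$ outside $F$. \qed

\end{document}
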